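\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bF}{{\bf F}^\infty}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\AInn}{\overline{\Inn}}

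\begin{document}

\title{Algebraic automorphisms of noncommutative polyball algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu identified the unitarily implemented automorphisms of the Hardy algebra $\bF_\bn$ and of the polyball algebra $\cA_\bn$, $\bn=(n_1,\ldots,n_k)\in\NN^k$, with the free holomorphic automorphisms of the regular polyball $\bB_\bn$. We describe all the algebraic automorphisms of both algebras. Each has the form $f\mapsto u(f\circ\Psi)u^{-1}$, with $\Psi\in\Aut(\bB_\bn)$ and $u$ invertible in $\bF_\bn$. Its norm equals its completely bounded norm and is given by an exact formula. We obtain
$$
\Aut(\bF_\bn)\simeq\Inn(\bF_\bn)\rtimes\Aut(\bB_\bn),\qquad
\Aut(\cA_\bn)\simeq\AInn(\cA_\bn)\rtimes\Aut(\bB_\bn),
$$
where $\AInn$ denotes the approximately inner automorphisms. For $k=1$, the first isomorphism is a recent theorem of Shamovich.

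The closure in the second isomorphism cannot be removed. If some $n_i\geq2$, then $\AInn(\cA_\bn)/\Inn(\cA_\bn)$ has the cardinality of the continuum. In particular, the noncommutative disc algebra on two or more generators has quasi-inner automorphisms which are not inner, so the norm closed version of Shamovich's theorem is false.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Fourier series, characters, and symbols
\item[2.] A Cartan type theorem for homomorphisms
\item[3.] Automorphisms of the Hardy algebra $\bF_\bn$
\item[4.] Central sequences in the polyball algebra
\item[5.] Automorphisms of the polyball algebra $\cA_\bn$
\end{enumerate}
\quad References
}

\section*{Introduction}

Voiculescu \cite{Vo} showed that the automorphism group of the unit ball of $\CC^n$ acts on the Cuntz--Toeplitz algebra by unitarily implemented automorphisms. Davidson and Pitts \cite{DP} proved that the automorphism group of the Hardy algebra $F_n^\infty$ is a split extension of this group by the group of \emph{quasi-inner} automorphisms, those which are trivial modulo the commutator ideal. Whether quasi-inner automorphisms are inner remained open for a long time (see \cite{SSS}). Shamovich \cite[Theorem B]{Sh} has recently proved that they are. For polyballs, Popescu \cite{Po} determined the automorphisms which are unitarily implemented. Isometric isomorphisms of algebras of higher rank were studied by Power \cite{Pow} and by Power and Solel \cite{PS}, and bounded isomorphisms for subvarieties of operator balls in \cite{SSS} and \cite{SSSS}. The goal of this paper is to remove the hypothesis of unitary implementation from Popescu's theorem, for every polyball and for both the weakly closed and the norm closed algebra.

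Let $\bn=(n_1,\ldots,n_k)\in\NN^k$, let $\FF_{n_i}^+$ be the free monoid on $g^i_1,\ldots,g^i_{n_i}$, and put $\FF_\bn^+:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$. The total length of $\alpha=(\alpha_1,\ldots,\alpha_k)\in\FF_\bn^+$ is denoted by $|\alpha|$. The space $\cH_\bn:=\ell^2(\FF_\bn^+)$ is a tensor product of full Fock spaces. It carries the isometries $\bS_\alpha e_\beta:=e_{\alpha\beta}$, and those given by the letters $g^i_j$ are the \emph{generators} $\bS_{i,j}$. The polyball algebra $\cA_\bn$ and the Hardy algebra $\bF_\bn$ are the norm closure and the weak operator closure of the unital algebra they generate. These are algebras of free holomorphic functions on the regular polyball $\bB_\bn$ of \cite{Po}, whose scalar part $\bB_\bn(\CC)$ is the product of the open unit balls of $\CC^{n_1},\ldots,\CC^{n_k}$.

We use the following result of Popescu \cite[Sections 3 and 5]{Po}, which incorporates the classical description of biholomorphic maps between products of balls.

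\begin{itemize}
\item[\bf (P)] \emph{Let $\varphi:\bB_\bm(\CC)\to\bB_\bn(\CC)$ be biholomorphic. Then $\bm$ is a permutation of $\bn$, and $\varphi$ is the scalar part of a unique free biholomorphic map $\Psi:\bB_\bm\to\bB_\bn$. The map $C_\varphi f:=f\circ\Psi$ is a unitarily implemented isomorphism of $\bF_\bn$ onto $\bF_\bm$ which carries $\cA_\bn$ onto $\cA_\bm$. In particular, $\Aut(\bB_\bn)\simeq\Aut(\bB_\bn(\CC))$.}
\end{itemize}

Homomorphisms of algebras are complex linear and unital, and are never assumed to be continuous or to respect adjoints. We write $\Ad u(f):=ufu^{-1}$. An automorphism is \emph{inner} if it equals $\Ad u$ for an invertible element $u$ of the algebra itself, and $\Out:=\Aut/\Inn$.

In Section 1, we attach to each homomorphism a holomorphic map between scalar polyballs, its \emph{symbol}, and show that the symbol of an isomorphism is biholomorphic.

In Section 2, we prove that every homomorphism of $\cA_\bn$ or $\bF_\bn$ into $\bF_\bn$ whose symbol is the identity equals $\Ad u$, with $u$ invertible in $\bF_\bn$. Neither injectivity nor surjectivity is assumed. When all $n_i\geq2$, we also show that
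$$
\|\Ad u\|=\|\Ad u\|_{cb}=\|u\|\,\|u^{-1}\|.
$$
Shamovich's proof for $k=1$ uses sheaf cohomology on spaces of irreducible matrix tuples. Ours is independent of it, and rests on a fixed point argument in $\ell^2$ of a product of free groups. Its first step is related to the theorem of Huang, Ma and Wei \cite{HMW} that, for $k=1$, bounded derivations of $\cA_\bn$ into $\bF_\bn$ are inner.

In Section 3, we deduce that each isomorphism between Hardy algebras, or between polyball algebras, has the form $\Ad u\circ C_\varphi$. It is unitarily implemented as soon as it is contractive, and
$$
\Out(\bF_\bn)\simeq\Aut(\bB_\bn)\qquad\text{for every }\bn.
$$

One would expect the same formula for $\Out(\cA_\bn)$. Sections 4 and 5 show that it fails whenever $\cA_\bn$ is noncommutative, in the sense that the natural map $\Out(\cA_\bn)\to\Aut(\bB_\bn)$ has an uncountable kernel. In Section 4, we construct nontrivial central sequences of almost unitary elements of $\cA_\bn$. The construction is explicit. The idea behind it, that adjoints of the generators can be replaced by analytic elements on suitable vectors, comes from the structure theorem of Davidson, Katsoulis and Pitts \cite{DKP} and from Read's example \cite{Re}.

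In Section 5, we identify the kernel with $\AInn(\cA_\bn)/\Inn(\cA_\bn)$ and show that it has the cardinality of the continuum. The passage from central sequences to outer automorphisms, through infinite products, is familiar for $C^*$-algebras (see \cite{AP}, \cite{Ph}). We do not determine the group structure of this kernel.

\section{Fourier series, characters, and symbols}

In this section, we fix notation and reduce the study of isomorphisms to that of homomorphisms which act trivially on the scalar polyball. Throughout the paper, $\cE_\bn$ stands for either $\cA_\bn$ or $\bF_\bn$.

We work in the algebra of formal series $f=\sum_{\alpha\in\FF_\bn^+}f_\alpha\bS_\alpha$. The \emph{order} of $f$ is the least $|\alpha|$ with $f_\alpha\neq0$, and $\|f\|_2^2:=\sum|f_\alpha|^2$. We identify $\cH_\bn$ with the square summable series. The following facts are standard (see \cite[Section 2]{Po}).

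A series $f$ belongs to $\bF_\bn$ if and only if $\|f\xi\|_2\leq C\|\xi\|_2$ for some $C$ and all polynomials $\xi$, and the least such $C$ is $\|f\|$. Hence the closed balls of $\bF_\bn$ are closed under coefficientwise limits. For $\lambda\in\bB_\bn(\CC)$, the formula $\ev_\lambda(f)=f(\lambda):=\sum f_\alpha\lambda^\alpha$ defines a character, and $f(\lambda)$ is holomorphic in $\lambda$. For $0<r<1$, the map $f\mapsto f_r:=\sum r^{|\alpha|}f_\alpha\bS_\alpha$ is a contractive homomorphism of $\bF_\bn$ into $\cA_\bn$, and $f_r\to f$ in norm as $r\to1$ when $f\in\cA_\bn$. Consequently,
\begin{equation}\label{invclosed}
u\in\cA_\bn,\quad u^{-1}\in\bF_\bn\quad\Longrightarrow\quad u^{-1}=\lim_{r\to1}(u_r)^{-1}\in\cA_\bn .
\end{equation}

We call $\bS_{i,j}$ a \emph{free generator} if $n_i\geq2$, and a \emph{central generator} otherwise. Let $s$ be the number of central generators, and let $\bn'$ be obtained from $\bn$ by deleting the entries equal to $1$. Substituting $z\in\DD^s$ for the central generators in $f$ gives an element $f[z]\in\bF_{\bn'}$. Since $\cH_\bn=H^2(\DD^s)\otimes\cH_{\bn'}$, this identifies $\bF_\bn$, completely isometrically, with the algebra of bounded functions $\DD^s\to\bF_{\bn'}$ whose Fourier coefficients are holomorphic. Here $\DD^0$ is a point, and $\bF_{\bn'}=\CC$ if $\bn'$ is empty.

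We say that $u\in\bF_\bn$ is \emph{normalized} if $u[z]$ has constant term $1$ for every $z$; equivalently, every term of $u-1$ contains a free generator. The normalized invertible elements form a group. For such elements we put
$$
\kappa(u):=\sup_{z\in\DD^s}\|u[z]\|\,\|u[z]^{-1}\|.
$$
Thus $\kappa(u)=\|u\|\|u^{-1}\|$ when all $n_i\geq2$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] A formal series which commutes with all the free generators involves only central generators.
\item[(ii)] Let $\cI:=\{f\in\cE_\bn: f(0)=0\}$. Then $\cI=\sum_{i,j}\bS_{i,j}\cE_\bn$, and the algebraic power $\cI^p$ consists of the elements of $\cE_\bn$ of order at least $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $n_i\geq2$ and $f_\alpha\neq0$. Since $f$ commutes with $\bS_{i,j}^N$, the word $\alpha_i(g_j^i)^N$ begins with $(g^i_j)^N$. Taking $N$ large shows that $\alpha_i$ is a power of $g^i_j$. This holds for $j=1$ and $j=2$, so $\alpha_i$ is empty.

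(ii) Let $E_i$ delete the terms with $\alpha_i$ nonempty. It is the average over the rotations of the $i$-th group of generators, and it is a contractive homomorphism of $\cE_\bn$. As formal series, $f-E_if=\sum_j\bS_{i,j}h_j$, and multiplication by $h_j$ is the bounded operator $\bS_{i,j}^*(f-E_if)$. The map $f\mapsto h_j$ is bounded and preserves polynomials, so $h_j\in\cE_\bn$. Applying this successively to $f,E_1f,E_2E_1f,\ldots$, we write any $f$ of order at least $p\geq1$ as $\sum\bS_{i,j}h_{i,j}$, with $h_{i,j}\in\cE_\bn$ of order at least $p-1$. Both assertions follow.
\end{proof}

\begin{lemma}\label{char}
Let $\chi$ be a character of $\cE_\bn$ and $\lambda:=(\chi(\bS_{i,j}))$. Then $\lambda\in\bB_\bn(\CC)^-$. If $\lambda\in\bB_\bn(\CC)$, then $\chi=\ev_\lambda$ and $\bigcap_p(\ker\chi)^p=\{0\}$. Otherwise, $\bigcap_p(\ker\chi)^p\neq\{0\}$.
\end{lemma}

\begin{proof}
Characters are contractive and $\|\sum_jc_j\bS_{i,j}\|^2=\sum_j|c_j|^2$, which gives the first assertion.

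If $\lambda\in\bB_\bn(\CC)$, then $\chi=\ev_\lambda$ on $\cA_\bn$ by continuity. Choose $\varphi\in\Aut(\bB_\bn(\CC))$ with $\varphi(\lambda)=0$. Since $C_\varphi\bS_{i,j}\in\cA_\bn$, the character $\chi\circ C_\varphi$ vanishes on the generators. By Lemma \ref{basic}, it equals $\ev_0=\ev_\lambda\circ C_\varphi$. Hence $\chi=\ev_\lambda$, and the ideals $(\ker\chi)^p=C_\varphi(\cI^p)$ have trivial intersection.

If $\sum_j|\lambda_{i,j}|^2=1$ for some $i$, then $y:=\sum_j\bar\lambda_{i,j}\bS_{i,j}$ is a contraction with $\chi(y)=1$. The binomial series for $(1-y)^{1/p}$ converges absolutely to an element of $\ker\chi$. Therefore $0\neq1-y\in(\ker\chi)^p$ for every $p$.
\end{proof}

The \emph{symbol} of a homomorphism $\theta:\cE_\bn\to\bF_\bm$ is the holomorphic map
$$
\varphi_\theta:\bB_\bm(\CC)\to\bB_\bn(\CC)^-,\qquad \varphi_\theta(\lambda):=\big(\theta(\bS_{i,j})(\lambda)\big).
$$
The symbol of $C_\varphi$ is $\varphi$, and the symbol of $\Ad u$ is the identity. By Lemma \ref{char},
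\begin{equation}\label{symb}
\theta(f)(\lambda)=f(\varphi_\theta(\lambda)),\qquad f\in\cE_\bn,
\end{equation}
whenever $\varphi_\theta(\lambda)\in\bB_\bn(\CC)$.

\begin{proposition}\label{bihol}
The symbol of an isomorphism $\theta:\cE_\bn\to\cE_\bm$ is a biholomorphic map of $\bB_\bm(\CC)$ onto $\bB_\bn(\CC)$.
\end{proposition}

\begin{proof}
The condition $\bigcap_p(\ker\chi)^p=\{0\}$ passes from $\ev_\lambda$ to $\ev_\lambda\circ\theta$. By Lemma \ref{char}, $\varphi_\theta$ takes values in the open polyball. The same is true of $\varphi_{\theta^{-1}}$, and \eqref{symb} shows that the two symbols are inverse to each other.
\end{proof}

\section{A Cartan type theorem for homomorphisms}

In this section, we show that a homomorphism whose symbol is the identity is a similarity. The first lemma will produce the similarity as a formal series, and the second will show that this series and its inverse are bounded.

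\begin{lemma}\label{der}
Assume that all $n_i\geq2$, and let $p\geq1$. Let $\delta$ be a derivation of the algebra of polynomials such that each $\delta(\bS_\alpha)$ is homogeneous of degree $|\alpha|+p$ and $\sup_\alpha\|\delta(\bS_\alpha)\|_2<\infty$. Then $\delta(f)=af-fa$ for some homogeneous polynomial $a$ of degree $p$.
\end{lemma}

\begin{proof}
Embed $\FF_\bn^+$ in the product $G$ of the corresponding free groups, and regard polynomials as finitely supported functions on $G$. The length extends to a homomorphism $G\to\ZZ$; let $G_p$ be the preimage of $p$. For $\alpha\in\FF_\bn^+$, the formula
$$
T_\alpha\xi:=\alpha\xi\alpha^{-1}+\delta(\bS_\alpha)\alpha^{-1}
$$
defines a surjective affine isometry of $\ell^2(G_p)$. The Leibniz rule gives $T_{\alpha\beta}=T_\alpha T_\beta$. Thus $O:=\{T_\beta0:\beta\in\FF_\bn^+\}$ is a bounded set with $T_\alpha O\subset O$.

A nonempty bounded subset of a Hilbert space lies in a unique closed ball of least radius. Let $a$ and $\rho$ be the center and radius of this ball for $O$. The corresponding ball for $T_\alpha O$ has center $T_\alpha a$ and radius $\rho$. But $T_\alpha O\subset O$ also lies in the ball of center $a$ and radius $\rho$. By uniqueness $T_\alpha a=a$, that is,
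\begin{equation}\label{cob}
a\alpha-\alpha a=\delta(\bS_\alpha),\qquad\alpha\in\FF_\bn^+.
\end{equation}

It remains to show that $a$ is supported in the finite set $G_p\cap\FF_\bn^+$. Let $h=(h_1,\ldots,h_k)\in G_p$ with $h_i\notin\FF_{n_i}^+$ for some $i$. Since $n_i\geq2$, there is a letter $g=g^i_j$ such that the reduced word $h_i$ does not begin with $g^{-1}$. Then $g^Nh\notin\FF_\bn^+$ for all $N\geq0$. Evaluating \eqref{cob}, with $\alpha=g^N$, at $g^Nh$ gives $a(g^Nhg^{-N})=a(h)$. The word $h_i$ is not a power of $g$, so the elements $g^Nhg^{-N}$ are distinct. As $a$ is square summable, $a(h)=0$.
\end{proof}

\begin{lemma}\label{marker}
Assume that all $n_i\geq2$. Let $u$ be a formal series with constant term $1$, and let $v$ be its formal inverse. If $ufv\in\bF_\bn$ and $\|ufv\|\leq C\|f\|$ for all polynomials $f$, then $u,v\in\bF_\bn$ and $\|u\|\|v\|\leq C$.
\end{lemma}

\begin{proof}
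Fix polynomials $\eta,\xi$ and an integer $L\geq\max\{1,\deg\eta\}$. Define $\omega\in\FF_\bn^+$ by $\omega_i:=(g^i_1)^Lg^i_2$. No nonempty proper prefix of $\omega_i$ is a suffix of it, so two occurrences of $\omega_i$ in a word either coincide or are disjoint. Since $\omega_i$ has length $L+1$, the equation $\alpha\omega\beta=\alpha'\omega\beta'$ forces $\alpha=\alpha'$ and $\beta=\beta'$ in each of the following cases:
$$
\text{(a)}\ \ |\alpha|,|\alpha'|\leq L;\qquad\qquad\text{(b)}\ \ |\alpha|,|\beta|\leq L .
$$
By (a), the isometries $\bS_{\alpha\omega}$, $|\alpha|\leq L$, have orthogonal ranges. Hence $f:=\eta\bS_\omega$ has norm $\|\eta\|_2$. By (b), for $|\alpha|,|\beta|\leq L$ the elements $\alpha\omega\beta$ are distinct, and the coefficient of $ufv\xi=(u\eta)\bS_\omega(v\xi)$ at $\alpha\omega\beta$ is $(u\eta)_\alpha(v\xi)_\beta$. Therefore
$$
\sum_{|\alpha|\leq L}|(u\eta)_\alpha|^2\sum_{|\beta|\leq L}|(v\xi)_\beta|^2\leq\|ufv\xi\|_2^2\leq C^2\|\eta\|_2^2\|\xi\|_2^2 .
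$$
Letting $L\to\infty$ gives $\|u\eta\|_2\|v\xi\|_2\leq C\|\eta\|_2\|\xi\|_2$. Taking $\xi=1$, and then $\eta=1$, shows that $u$ and $v$ are bounded multipliers. Taking suprema gives $\|u\|\|v\|\leq C$.
\end{proof}

\begin{theorem}\label{cartan}
Let $\bn\in\NN^k$, and let $\theta:\cE_\bn\to\bF_\bn$ be a homomorphism whose symbol is the identity. Then there is a unique normalized invertible $u\in\bF_\bn$ such that $\theta(f)=ufu^{-1}$ for all $f\in\cE_\bn$. Moreover,
$$
\|\theta\|=\|\theta\|_{cb}=\kappa(u).
$$
\end{theorem}

\begin{proof}
\emph{Step 1: continuity.} The terms of degree at most one of an element of $\bF_\bn$ are determined by its values on $\bB_\bn(\CC)$. Hence $\theta(x)-x$ has order at least $2$ for each generator $x$. By Lemma \ref{basic}(ii), $\theta$ does not decrease order, so $\theta(f)_\alpha$ depends only on the terms of $f$ of degree at most $|\alpha|$. By the closed graph theorem, $\theta$ is bounded. It also follows that an identity $\theta(f)=ufu^{-1}$ holds on $\cE_\bn$ once it holds on the generators.

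\emph{Step 2: the case when all $n_i\geq2$.} We construct bounded homomorphisms $\theta_p:\cE_\bn\to\bF_\bn$, starting from $\theta_1:=\theta$, such that $\theta_p(x)-x$ has order at least $p+1$ for each generator $x$.

Given $\theta_p$, the series $\theta_p(\bS_\alpha)-\bS_\alpha$ has order at least $|\alpha|+p$. Let $\delta(\bS_\alpha)$ be its homogeneous part of degree $|\alpha|+p$. Comparing the parts of degree $|\alpha|+|\beta|+p$ in $\theta_p(\bS_{\alpha\beta})=\theta_p(\bS_\alpha)\theta_p(\bS_\beta)$, we see that the linear extension of $\delta$ is a derivation. Also, $\|\delta(\bS_\alpha)\|_2\leq\|\theta_p\|$. By Lemma \ref{der}, $\delta(f)=a_pf-fa_p$ with $a_p$ homogeneous of degree $p$. Put $\theta_{p+1}:=\Ad e^{-a_p}\circ\theta_p$. Modulo terms of order at least $p+2$,
$$
\theta_{p+1}(x)\equiv x+\delta(x)-a_px+xa_p=x,
$$
which completes the induction.

Now $\theta=\Ad(e^{a_1}\cdots e^{a_p})\circ\theta_{p+1}$. Each coefficient of $e^{a_1}\cdots e^{a_p}$ is eventually independent of $p$. The limit is a formal series $u$ with constant term $1$, and $\theta(f)=ufu^{-1}$ for all polynomials $f$. By Lemma \ref{marker}, $u$ is invertible in $\bF_\bn$ and $\|u\|\|u^{-1}\|\leq\|\theta\|$.

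\emph{Step 3: the general case.} We first show that $\theta$ fixes each central generator $\zeta$. Otherwise, let $c\neq0$ be the lowest homogeneous part of $\theta(\zeta)-\zeta$. This difference commutes with $\theta(x)$ for each generator $x$, so $c$ commutes with $x$. By Lemma \ref{basic}(i), $c$ is a polynomial in the central generators. But $\theta(\zeta)-\zeta$ vanishes on $\bB_\bn(\CC)$, and hence so does $c$. This is a contradiction. If $\bn'$ is empty, we may therefore take $u=1$.

Otherwise, for $z\in\DD^s$, consider the homomorphism $\theta^z(f):=\theta(f)[z]$ of $\cA_{\bn'}\subset\cA_\bn$ into $\bF_{\bn'}$. Its symbol is the identity and its norm is at most $\|\theta\|$. By Step 2, $\theta^z=\Ad u^z$, where $u^z$ has constant term $1$ and
\begin{equation}\label{fibre}
\|u^z\|\,\|(u^z)^{-1}\|\leq\|\theta\|.
\end{equation}
Both factors are at least $1$, so each is at most $\|\theta\|$.

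Let $b_p(z)$ be the part of $u^z$ of degree $p$. For a free generator $x$, let $t_{x,l}(z)$ be the part of $\theta^z(x)$ of degree $l+1$; it is holomorphic in $z$. The equation $\theta^z(x)u^z=u^zx$ gives
$$
b_p(z)x-xb_p(z)=\sum_{l=1}^pt_{x,l}(z)b_{p-l}(z),\qquad p\geq1.
$$
By Lemma \ref{basic}(i), the linear map $b\mapsto(bx-xb)_x$ is injective on the finite dimensional space of homogeneous polynomials of degree $p\geq1$ in the free generators. By induction, each $b_p$ is holomorphic. The coefficients of $(u^z)^{-1}$ are polynomials in those of $u^z$, so they are holomorphic too. Thus there is a normalized invertible $u\in\bF_\bn$ with $u[z]=u^z$. Since $\theta$ and $\Ad u$ agree on all the generators, they agree on $\cE_\bn$.

By \eqref{fibre}, $\kappa(u)\leq\|\theta\|$. Computing matrix norms at each $z$ gives $\|\theta\|_{cb}\leq\kappa(u)$, and the norm formula follows. Finally, if $u'$ is another normalized invertible element implementing $\theta$, then $u^{-1}u'$ is normalized and commutes with the generators. By Lemma \ref{basic}(i), it equals $1$.
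\end{proof}

\section{Automorphisms of the Hardy algebra $\bF_\bn$}

In this section, we combine Theorem \ref{cartan} with {\bf (P)} to describe all isomorphisms.

\begin{theorem}\label{main}
Let $\theta:\cE_\bn\to\bF_\bm$ be a homomorphism whose symbol $\varphi$ maps $\bB_\bm(\CC)$ biholomorphically onto $\bB_\bn(\CC)$. This holds, in particular, for every isomorphism of $\bF_\bn$ onto $\bF_\bm$ and for every isomorphism of $\cA_\bn$ onto $\cA_\bm$. Then $\bm$ is a permutation of $\bn$, and there is a unique normalized invertible $u\in\bF_\bm$ such that
$$
\theta(f)=u\,(C_\varphi f)\,u^{-1},\qquad f\in\cE_\bn .
$$
Moreover, $\|\theta\|=\|\theta\|_{cb}=\kappa(u)$.
\end{theorem}

\begin{proof}
Isomorphisms satisfy the hypothesis by Proposition \ref{bihol}. By {\bf (P)} and \eqref{symb}, the homomorphism $\theta\circ C_\varphi^{-1}:\cE_\bm\to\bF_\bm$ has the identity as its symbol. Apply Theorem \ref{cartan}, and recall that $C_\varphi$ is completely isometric.
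\end{proof}

Thus every such $\theta$ is implemented by an invertible operator from $\cH_\bn$ onto $\cH_\bm$, and is the restriction of a weak-$*$ continuous isomorphism of $\bF_\bn$ onto $\bF_\bm$. In particular, an endomorphism of $\bF_\bn$ is an automorphism if and only if its symbol belongs to $\Aut(\bB_\bn(\CC))$.

\begin{corollary}\label{autF}
For every $\bn\in\NN^k$,
$$
\Aut(\bF_\bn)\simeq\Inn(\bF_\bn)\rtimes\Aut(\bB_\bn)\qquad\text{and}\qquad\Out(\bF_\bn)\simeq\Aut(\bB_\bn).
$$
\end{corollary}

\begin{proof}
By Proposition \ref{bihol} and \eqref{symb}, the map $\theta\mapsto\varphi_\theta^{-1}$ is a group homomorphism into $\Aut(\bB_\bn(\CC))\simeq\Aut(\bB_\bn)$. It has the section $\varphi\mapsto C_{\varphi^{-1}}$, and its kernel is $\Inn(\bF_\bn)$ by Theorem \ref{cartan}.
\end{proof}

The next corollary shows that unitary implementation in Popescu's theorem may be replaced by contractivity. For $k=1$, compare \cite{DP}; for isometric isomorphisms in higher rank, compare \cite{Pow} and \cite{PS}.

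\begin{corollary}\label{contr}
Let $\theta$ be an isomorphism of $\bF_\bn$ onto $\bF_\bm$, or of $\cA_\bn$ onto $\cA_\bm$. Then $\|\theta^{-1}\|=\|\theta\|$, and the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\theta$ is contractive;
\item[(ii)] $\theta=C_\varphi$ for a biholomorphic map $\varphi:\bB_\bm(\CC)\to\bB_\bn(\CC)$;
\item[(iii)] $\theta$ is unitarily implemented.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\theta=\Ad u\circ C_\varphi$ as in Theorem \ref{main}. Theorem \ref{cartan}, applied to $\Ad u^{-1}$ on $\cE_\bm$, gives $\|\theta^{-1}\|=\kappa(u^{-1})=\kappa(u)=\|\theta\|$. If (i) holds, then $\kappa(u)=1$, so
$$
1=\|u[z]\|^2\geq\|u[z]\|_2^2=1+\|u[z]-1\|_2^2
$$
for every $z$. Hence $u=1$, which is (ii). By {\bf (P)}, (ii) implies (iii), and (iii) clearly implies (i).
\end{proof}

\section{Central sequences in the polyball algebra}

In this section, we assume that $d:=n_i\geq2$ for some fixed $i$. We construct elements of $\cA_\bn$ which are almost unitary and almost central, but far from the identity.

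Write $S_j:=\bS_{i,j}$, and write $S_\gamma$, $\gamma\in\FF_d^+$, for the words in these isometries. Let $\cA^0\subset\cA_\bn$ be the closed linear span of the $S_\gamma$ with $|\gamma|\geq1$. Let $\cQ$ be the $C^*$-algebra of bounded sequences in $B(\cH_\bn)$ modulo those tending to zero in norm. Operators are identified with constant sequences.

\begin{lemma}\label{tower}
For each even $N\geq2$, there are contractions $b_L\in\cA^0$, $L\in\NN$, whose class $b\in\cQ$ has $1$ in its spectrum and satisfies
$$
\|bS_j-S_jb\|\leq 2/N,\qquad j=1,\ldots,d.
$$
\end{lemma}

\begin{proof}
Consider the isometry
$$
y:=d^{-N/2}\sum_{|\beta|=N}S_\beta S_\beta\in\cA^0 .
$$
We claim that
\begin{align}
y^*S_\gamma&=d^{-N/2}S_\gamma^*&&\text{if }|\gamma|=N,\label{y1}\\
y^*S_\gamma y&=d^{-|\gamma|}S_\gamma&&\text{if }1\leq|\gamma|\leq N.\label{y2}
\end{align}
The first identity is immediate. For the second, expand the left side as $d^{-N}\sum_{\beta,\beta'}S_{\beta\beta}^*S_{\gamma\beta'\beta'}$, and write $\beta'=\sigma\tau$ with $|\tau|=|\gamma|$. Since $\gamma\beta'\beta'=(\gamma\sigma)(\tau\sigma)\tau$, a term is nonzero exactly when $\tau=\gamma$ and $\beta=\gamma\sigma$, and then it equals $S_\gamma$. There are $d^{N-|\gamma|}$ choices of $\sigma$, which proves \eqref{y2}.

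Let $y_L:=\frac1L(y+\cdots+y^L)$, and let $q\in\cQ$ be the class of this sequence of contractions. The isometry $y$ is not unitary, so its spectrum is the closed unit disc. Hence $1$ lies in the spectrum of every $y_L$, and therefore in that of $q$.

We have $\|y_Ly-y_L\|\leq2/L$. The partial isometries $y^l(1-yy^*)$ have orthogonal ranges, so $\|y_L(1-yy^*)\|=L^{-1/2}$. Thus $yq=qy=q$ and $qy^*=qyy^*=q$. Consequently, $ay^*=a$ and $ya=a$ for both $a=q$ and $a=q^*$. For $a,a'\in\{q,q^*\}$ and $1\leq|\gamma|\leq N$, relation \eqref{y2} gives
$$
aS_\gamma a'=ay^*S_\gamma ya'=d^{-|\gamma|}aS_\gamma a',
$$
and hence
\begin{equation}\label{orth}
aS_\gamma a'=0 .
\end{equation}

The map $\Phi(T):=\sum_jS_jTS_j^*$ is an injective, nonunital $*$-endomorphism of $\cQ$, and $\Phi(T)S_j=S_jT$. Put
$$
q_l:=\Phi^l(q)=\sum_{|\gamma|=l}S_\gamma qS_\gamma^*,\qquad 0\leq l\leq N.
$$
By \eqref{orth}, $a\Phi^l(a')=0$ for $1\leq l\leq N$. Applying powers of $\Phi$ and taking adjoints, we see that the nonunital $C^*$-algebras generated by $q_0,\ldots,q_N$ annihilate one another. Each $q_l$ is a contraction with $1$ in its spectrum. Let
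$$
b:=\sum_{l=0}^Nc_lq_l,\qquad c_l:=1-|1-2l/N| .
$$
By orthogonality, $\|b\|\leq1$. Since $c_{N/2}=1$, the spectrum of $b$ contains $1$. Since $c_0=c_N=0$ and $q_lS_j=S_jq_{l-1}$,
$$
bS_j-S_jb=S_j\sum_{l=0}^{N-1}(c_{l+1}-c_l)q_l,
$$
and this has norm at most $2/N$.

It remains to represent $b$ by elements of $\cA^0$. Given $|\gamma|\leq N$, choose $\sigma$ with $|\sigma\gamma|=N$. By \eqref{y1},
$$
qS_\gamma^*=qS_{\sigma\gamma}^*S_\sigma=d^{N/2}qy^*S_{\sigma\gamma}S_\sigma=d^{N/2}qS_{\sigma\gamma\sigma}.
$$
So each $q_l$, and hence $b$, is the class of a bounded sequence in $\cA^0$. For such a sequence $(b_L)$ representing $b$, we have $\limsup\|b_L\|\leq1$. Dividing $b_L$ by $\max\{1,\|b_L\|\}$ does not change the class, and completes the proof.
\end{proof}

\begin{proposition}\label{central}
Assume that some $n_i\geq2$. For each $\epsilon>0$ and each finite set $\Omega\subset\cA_\bn$, there is a normalized invertible $w\in\cA_\bn$ such that
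$$
\|w^{\pm1}\|\leq1+\epsilon,\qquad\|w-1\|>1,\qquad\|wf-fw\|\leq\epsilon\quad\text{for }f\in\Omega .
$$
\end{proposition}

\begin{proof}
We may assume that $\epsilon\leq1$, so that $\|w\|\leq2$. By density of the polynomials and the Leibniz rule, it suffices, after decreasing $\epsilon$, to treat the case when $\Omega$ is the set of generators.

The partial sums of $\sum_l\frac{\sin lt}{l}$ are uniformly bounded. Hence, for $R$ large, the polynomial
$$
h(\zeta):=\Big(\sum_{l=1}^R\frac1l\Big)^{-1}\sum_{l=1}^R\frac{\zeta^l}{l}
$$
satisfies $\pi|\operatorname{Im}h|\leq\log(1+\epsilon)$ on $\overline\DD$. The entire function $g:=\exp(\pi\sqrt{-1}\,h)=\sum g_l\zeta^l$ has $g(0)=1$, $g(1)=-1$, and $|g^{\pm1}|\leq1+\epsilon$ on $\overline\DD$. Choose an even $N\geq2$ with $\frac2N\sum l|g_l|<\epsilon$, and take $b_L$ and $b$ from Lemma \ref{tower}.

Each $g(b_L)$ is a normalized invertible element of $\cA_\bn$, and $\|g(b_L)^{\pm1}\|\leq1+\epsilon$ by von Neumann's inequality. It commutes with the generators outside the $i$-th group, and for all large $L$,
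$$
\|g(b_L)S_j-S_jg(b_L)\|\leq\Big(\sum_l l|g_l|\Big)\|b_LS_j-S_jb_L\|\leq\epsilon .
$$
Finally, $-1$ is in the spectrum of $g(b)$, so $\limsup_L\|g(b_L)-1\|\geq2$. Take $w:=g(b_L)$ for a suitable large $L$.
\end{proof}

\section{Automorphisms of the polyball algebra $\cA_\bn$}

In this section, we describe $\Aut(\cA_\bn)$ and show that Corollary \ref{autF} has no literal analogue for $\cA_\bn$. Let $\AInn(\cA_\bn)$ be the set of automorphisms which are pointwise norm limits of inner automorphisms.

\begin{theorem}\label{autA}
For $\theta\in\Aut(\cA_\bn)$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] the symbol of $\theta$ is the identity;
\item[(ii)] $\theta=\Ad u|_{\cA_\bn}$ for a normalized invertible $u\in\bF_\bn$;
\item[(iii)] $\theta\in\AInn(\cA_\bn)$.
\end{enumerate}
In this case, $\theta$ is inner if and only if $u\in\cA_\bn$. Moreover,
$$
\Aut(\cA_\bn)\simeq\AInn(\cA_\bn)\rtimes\Aut(\bB_\bn).
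$$
\end{theorem}

\begin{proof}
By Theorem \ref{cartan}, (i) implies (ii), and clearly (iii) implies (i). Assume (ii). Each $u_r$ is invertible in $\cA_\bn$, and $\|\Ad u_r\|\leq\|u\|\|u^{-1}\|$. For each generator $x$, we have $\theta(x)\in\cA_\bn$, so
$$
u_rx(u_r)^{-1}=r^{-1}(\theta(x))_r\to\theta(x)\quad\text{in norm, as }r\to1 .
$$
This proves (iii). The semidirect product decomposition follows as in Corollary \ref{autF}.

If $u\in\cA_\bn$, then $\theta$ is inner by \eqref{invclosed}. Conversely, let $\theta=\Ad v$ with $v$ invertible in $\cA_\bn$. Let $c$ be the image of $v$ under the composition of the homomorphisms $E_i$, $n_i\geq2$, from the proof of Lemma \ref{basic}. Then $c$ is central and invertible in $\cA_\bn$, and $vc^{-1}$ is normalized and implements $\theta$. By uniqueness, $u=vc^{-1}\in\cA_\bn$.
\end{proof}

\begin{theorem}\label{outer}
Assume that some $n_i\geq2$, and let $\epsilon>0$. Then $\AInn(\cA_\bn)$ contains $2^{\aleph_0}$ automorphisms of norm at most $1+\epsilon$ which are pairwise distinct modulo $\Inn(\cA_\bn)$.
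\end{theorem}

\begin{proof}
We may assume that $\epsilon\leq1$. We choose inductively normalized invertible elements $w_1,w_2,\ldots\in\cA_\bn$ and polynomials $\xi_1,\xi_2,\ldots$ with $\|\xi_m\|_2=1$. For $J\subset\NN$, let $u_{J,m}$ be the product of the $w_l$ with $l\in J$ and $l\leq m$, the indices increasing from left to right; an empty product is $1$. We require that:
\begin{enumerate}
\item[(a)] $\|w_m^{\pm1}\|\leq(1+\epsilon)^{2^{-m-1}}$;
\item[(b)] $\|w_mf-fw_m\|\leq2^{-m}$ for $f=u_{J,m-1}^{-1}\,x\,u_{J,m-1}$, all $J\subset\NN$, and all generators $x$;
\item[(c)] $\|(w_m-1)\xi\|_2\leq2^{-m-3}$ for $\xi\in\{1,\xi_1,\ldots,\xi_{m-1}\}$;
\item[(d)] $\|(w_m-1)\xi_m\|_2\geq1$.
\end{enumerate}
This is possible by Proposition \ref{central}. Indeed, (b) involves only finitely many elements $f$, which include the generators. Condition (c) holds once $\|w_m\|$ is close enough to $1$, because
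$$
\|(w_m-1)\bS_\alpha\|_2^2=\|w_m\|_2^2-1\leq\|w_m\|^2-1
$$
for all $\alpha$. Finally, $\xi_m$ exists because $\|w_m-1\|>1$.

Fix $J$. By (a), $\|u_{J,m}^{\pm1}\|\leq(1+\epsilon)^{1/2}\leq2$. The difference $u_{J,m}-u_{J,m-1}$ is either $0$ or $u_{J,m-1}(w_m-1)$. By (c) with $\xi=1$, the sequence $(u_{J,m})_m$ converges coefficientwise to a normalized element $u_J\in\bF_\bn$. The inverses then converge coefficientwise to the formal inverse of $u_J$. Thus $u_J$ is invertible in $\bF_\bn$, and $\|u_J\|\|u_J^{-1}\|\leq1+\epsilon$.

Let $x$ be a generator, $m\in J$, and $f:=u_{J,m-1}^{-1}xu_{J,m-1}$. Then
\begin{align*}
u_{J,m}xu_{J,m}^{-1}-u_{J,m-1}xu_{J,m-1}^{-1}&=u_{J,m-1}(w_mx-xw_m)u_{J,m}^{-1},\\
u_{J,m}^{-1}xu_{J,m}-u_{J,m-1}^{-1}xu_{J,m-1}&=w_m^{-1}(fw_m-w_mf).
\end{align*}
By (b), both differences have norm at most $4\cdot2^{-m}$. So $(u_{J,m}xu_{J,m}^{-1})_m$ and $(u_{J,m}^{-1}xu_{J,m})_m$ converge in norm in $\cA_\bn$. Their limits are the coefficientwise limits $u_Jxu_J^{-1}$ and $u_J^{-1}xu_J$. Hence $u_J\cA_\bn u_J^{-1}=\cA_\bn$, and $\theta_J:=\Ad u_J|_{\cA_\bn}$ is an element of $\AInn(\cA_\bn)$ of norm at most $1+\epsilon$.

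Next, we show that the $u_J$ are uniformly separated. By (c), for every $J$ and $m$,
$$
\|(u_J-u_{J,m})\xi_m\|_2\leq\sum_{l>m}2\cdot2^{-l-3}\leq\tfrac18 .
$$
Let $J\neq K$, and let $m$ be the least element of their symmetric difference, say $m\in J$. By (d),
$$
\|(u_{J,m}-u_{K,m})\xi_m\|_2=\|u_{J,m-1}(w_m-1)\xi_m\|_2\geq\tfrac12 .
$$
Therefore $\|u_J-u_K\|\geq\frac14$.

By Theorem \ref{autA}, $\theta_J^{-1}\theta_K$ is inner if and only if $u_K\in u_J\cA_\bn$. The space $u_J\cA_\bn$ is separable, so for each $J$ this happens for at most countably many $K$. Hence the automorphisms $\theta_J$, $J\subset\NN$, represent $2^{\aleph_0}$ distinct cosets.
\end{proof}

\begin{corollary}
The kernel of the natural surjection $\Out(\cA_\bn)\to\Aut(\bB_\bn)$ is trivial if $\bn=(1,\ldots,1)$, and has cardinality $2^{\aleph_0}$ otherwise. In particular, for $n\geq2$, the noncommutative disc algebra $\cA_n$ has automorphisms which are trivial modulo the closed commutator ideal but are not inner.
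\end{corollary}

\begin{proof}
By Theorem \ref{autA}, the kernel is $\AInn(\cA_\bn)/\Inn(\cA_\bn)$. If $\bn=(1,\ldots,1)$, then $\cA_\bn$ is commutative and $\AInn(\cA_\bn)$ is trivial. Otherwise, Theorem \ref{outer} gives the lower bound. The upper bound holds because $\cA_\bn$ is separable and its automorphisms are continuous. Finally, approximately inner automorphisms act trivially modulo the closed commutator ideal.
\end{proof}

We remark that the bound $1+\epsilon$ in Theorem \ref{outer} cannot be replaced by $1$. By Corollary \ref{contr}, the only contractive element of $\AInn(\cA_\bn)$ is the identity.

\end{document}
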